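\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PSL}{\mathsf{PSL}_2(\Z)}
\newcommand{\SL}{\mathsf{SL}_2}
\newcommand{\hgt}{\operatorname{ht}}

\title{Generic subgroups of the modular group:\\ limit set, spectral gap and congruence closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be drawn uniformly among the subgroups of $\PSL$ whose Stallings graph has $n$ vertices. We prove that, with probability tending to 1, the limit set of $H$ has Hausdorff dimension
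\[
1-\frac{2}{\pi^2}\,\frac{\log n-3\gamma+o(1)}{n^{1/3}},
\]
where $\gamma$ is Euler's constant, that $H$ inherits the spectral gap of a random silhouette, and that $H$ maps onto every congruence quotient. In particular, although $H$ has infinite index, almost every integer is an entry of one of its matrices.

The dimension is obtained from a deterministic formula, in terms of the perimeter and area of the convex core, which applies to Fuchsian groups with a spectral gap.
\end{abstract}

\section{Introduction}

Finitely generated subgroups of the modular group $\PSL$ are studied from two points of view. Combinatorial group theory encodes them by finite graphs and asks what most of these graphs look like. Geometry and number theory attach to a subgroup $H$ a limit set, a hyperbolic surface $X_H=H\backslash\HH^2$ and a family of congruence quotients. For subgroups of infinite index (\emph{thin} subgroups), the strongest arithmetic results require the Hausdorff dimension $\delta(H)$ of the limit set to be close to 1, see \cite{BK,Zhang}. Here we answer the questions of the second kind for a subgroup which is typical in the first sense.

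The \emph{size} of a subgroup is the number of vertices of its Stallings graph. Following Bassino, Nicaud and Weil \cite{BNW1,BNW2}, we use the uniform distribution on subgroups of size $n$, and call a property \emph{generic} if its probability tends to 1 with $n$. We obtain three results.
\begin{itemize}
\item[(R1)] The quantity $n^{1/3}(1-\delta(H))-\frac2{\pi^2}\log n$ converges in probability to $-6\gamma/\pi^2$ (Theorem~\ref{thm:dim}).
\item[(R2)] For each $\lambda<\lambda^*$, the Laplacian of $X_H$ generically has no spectrum below $\lambda$ other than its simple bottom eigenvalue (Theorem~\ref{thm:gap}).
\item[(R3)] Generically, $H$ is contained in no proper congruence subgroup (Theorem~\ref{thm:cong}).
\end{itemize}
The constant $\lambda^*\le\frac14$ in (R2) is the asymptotic spectral gap of a random free subgroup of finite index. Brooks and Makover \cite{BM} showed that it is positive, which is all that our proofs need. According to a recent preprint of Shen and Wu \cite{SW}, the gap in this model is nearly optimal, so that $\lambda^*=\frac14$. With that input, (R2) says that a generic subgroup satisfies Selberg's bound $\frac14$ up to an arbitrarily small error.

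Results (R1) and (R3), combined with a theorem of Zhang \cite{Zhang}, show that the entries of a generic subgroup cover a set of integers of density 1 (Corollary~\ref{cor:entries}).

Let us place these statements among earlier work. The number of subgroups of size $n$ and their typical isomorphism type were found in \cite{BNW1}. In \cite{BNW2} it is proved that a generic subgroup contains parabolic elements and is not almost malnormal. The tool introduced there is the \emph{silhouette}, a free subgroup of finite index attached to $H$ up to conjugacy. That paper ends by asking which further properties can be lifted from silhouettes, and what silhouettes mean geometrically. Section~\ref{sec:gap} gives an answer to both questions.

For random subgroups of \emph{finite} index, local statistics are known \cite{BP,PZ}, and so are near-optimal spectral gaps in several models, starting with Hide and Magee \cite{HM}. Thinness is known to be generic in models based on a few large random generators \cite{Aoun,FR}. To our knowledge, the limit set and the spectrum had not been studied in the Stallings model.

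The proof of (R1) rests on the formula
\[
1-\delta\ \approx\ \frac{\text{perimeter of the convex core}}{\pi\cdot\text{area of the convex core}},
\]
whose right side is the rate at which the geodesic flow leaves the core. Proposition~\ref{prop:escape} establishes it with an explicit error term. Its precursors are Burger's asymptotics for the small eigenvalues created by short geodesics \cite{Burger}, and Hensley's expansion for continued fractions with bounded digits \cite{Hensley}. In our situation the surface is not fixed and the perimeter is large, of order $n^{2/3}\log n$. The logarithm comes from the excursions of the boundary into the cusp of the modular surface.

Section~\ref{sec:prelim} collects definitions and quoted results, and Section~\ref{sec:random} describes random Stallings graphs locally. Sections~\ref{sec:gap}, \ref{sec:dim} and~\ref{sec:cong} prove (R2), (R1) and (R3), in this order.

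We have not been able to decide whether a generic subgroup satisfies Selberg's bound \emph{exactly}. A heuristic computation suggests that it does not: the $\sqrt n$ cone points of order 2 should create eigenvalues at distance of order $n^{-1/2}$ below $\frac14$. We leave this as a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stallings graphs and silhouettes}

Write $\PSL=\langle a,b\mid a^2=b^3=1\rangle$, with $a(z)=-1/z$ and $b(z)=-1/(z+1)$. Then
\[
ab=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad ab^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The \emph{Stallings graph} $\Gamma(H)$ is the part of the graph of right cosets of $H$ covered by the loops at $H$ that spell shortest words. It is rooted at $H$. It is \emph{cyclically reduced} if each vertex meets an $a$-edge and a $b$-edge.

In that case $a$ acts on the vertices as an involution, with $\ell_2$ fixed points (the $a$-loops). The $b$-edges divide the vertices into \emph{cells} of three kinds: $b$-triangles, isolated $b$-edges and $b$-loops. We call an isolated $b$-edge a \emph{hole}; it goes from its \emph{tail} to its \emph{head}. Let $k$ be the number of holes and $\ell_3$ the number of $b$-loops. A cell is \emph{defective} if it is a hole, or a $b$-loop, or carries an $a$-loop.

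The \emph{dual graph} $D$ has the cells as vertices, and one edge for each $a$-edge which is not a loop. Its degrees are at most 3. The moves which define the silhouette in \cite{BNW2} act on $D$ by deleting vertices of degree 1 and smoothing out vertices of degree 2. If $D$ has at least two independent cycles, what remains is a graph made of $b$-triangles and without $a$-loops. This is the \emph{silhouette}. It is the coset graph of a free subgroup of finite index.

A \emph{pair} on $[n]$ consists of an involution $a$ of $[n]$ and an arrangement of $[n]$ into cells. Connected pairs are the same as labeled cyclically reduced graphs. We quote the following from \cite{BNW1,BNW2}.

\begin{proposition}\label{prop:quoted}
\begin{itemize}
\item[(a)] Each subgroup of size $n\ge2$ has $n!$ labeled Stallings graphs. Each connected pair gives rise to $n+\ell_2+\ell_3\le 2n$ of these: either choose a root, or delete a loop and root the graph at its vertex.
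\item[(b)] The proportion of pairs on $[n]$ which are connected tends to 1.
\item[(c)] The silhouette of a uniform connected pair has at least $n-3n^{2/3}$ vertices with probability tending to 1. Given its size, it is uniform among labeled silhouettes.
\item[(d)] Let $0<\alpha<\frac16$. Generically, $H$ contains a conjugate of $(ab)^w$ for some $2\le w\le n^\alpha$.
\end{itemize}
\end{proposition}

\subsection{The surface of a subgroup}

The Farey tessellation of $\HH^2$ is the orbit of the ideal triangle $(-1,0,\infty)$, which $b$ rotates. Cosets of $H$ correspond to triangles of $X_H$ with a marked side. The letter $b$ moves the mark and the letter $a$ crosses the marked side.

Suppose that $\Gamma(H)$ is cyclically reduced. Each cell then defines a triangle of $X_H$, divided by a rotation in the case of a $b$-loop. An $a$-loop is a side folded on itself. A hole has a third side, which is not a vertex of $\Gamma(H)$ and which we call \emph{open}. The surface $X_H$ is the union of the cells and of $k$ half-planes, attached along the open sides.

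Let $C\subseteq X_H$ be the convex core, that is, the quotient of the convex hull of the limit set. It is contained in the union of the cells. We write $A$ for its area and $B$ for the length of its boundary. Counting cells and edges gives $\chi(H)=-(n-2k)/6$, so the Gauss--Bonnet formula yields
\begin{equation}\label{eq:area}
A=\frac\pi3\,(n-2k).
\end{equation}

The \emph{height} of $z\in\HH^2$ is $\hgt(z)=\max_{g\in\PSL}\operatorname{Im}g(z)\ge\sqrt3/2$. The function $\log\hgt$ is 1-Lipschitz, and $\{\hgt>1\}$ is a union of disjoint horoballs. A point $z$ of a triangle is within distance $\log\hgt(z)+O(1)$ of its center. Since the centers are uniformly separated, it follows that
\begin{equation}\label{eq:ball}
\text{the ball of radius $t$ about $z$ meets $O(\hgt(z)\,e^{2t})$ triangles.}
\end{equation}

For a non-elementary finitely generated Fuchsian group, the bottom of the $L^2$ spectrum of the Laplacian is $\delta(1-\delta)$ if $\delta>\frac12$, and $\frac14$ otherwise \cite{Patterson,Sullivan}. For an elementary group it is $\frac14$.

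If $S$ has finite area, $\lambda_1(S)$ denotes the bottom of the spectrum on functions of mean zero. Let $\lambda^*$ be the supremum of the numbers $\lambda\le\frac14$ such that the surface $S$ of a uniform silhouette satisfies $\lambda_1(S)\ge\lambda$ with probability tending to 1 as its size grows. These are the cusped random surfaces of Brooks and Makover, and $\lambda^*>0$ by \cite{BM}.

\section{Local structure of a random Stallings graph}\label{sec:random}

In the \emph{pair model}, the involution $a$ and the arrangement into cells are independent and uniform.

\begin{lemma}\label{lem:type}
In the pair model, with probability tending to 1,
\begin{equation}\label{eq:type}
k=n^{2/3}+O(n^{1/2}),\qquad \ell_2=n^{1/2}+O(n^{1/3}),\qquad \ell_3\le 2n^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Arrangements into cells have exponential generating series $\exp(z+z^2+z^3/3)$. Let $x=n^{1/3}+O(1)$ be the positive solution of $x+2x^2+x^3=n$. The numbers of $b$-loops, holes and $b$-triangles are distributed as independent Poisson variables with means $x$, $x^2$ and $x^3/3$, conditioned on having $n$ vertices in total.

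This condition is met by a triple of values within $O(1)$ of the means, so it has probability at least $c/n$ for some $c>0$. The estimates on $k$ and $\ell_3$ now follow from Chernoff's bounds. The argument for $\ell_2$ is the same, with the series $\exp(z+z^2/2)$.
\end{proof}

By Proposition~\ref{prop:quoted}(a,b) and Lemma~\ref{lem:type}, a generic subgroup has a cyclically reduced Stallings graph, and any property of unlabeled graphs whose probability tends to 1 in the pair model is generic. Unless stated otherwise, we work in the pair model and condition on the cells and on $\ell_2$, subject to \eqref{eq:type}. Then $a$ is a uniform involution with $\ell_2$ fixed points.

A \emph{pattern} is a connected configuration of cells and $a$-edges. Suppose that it has $c$ cells, among which $h$ holes and $j_3$ $b$-loops, and that it has $j_2$ $a$-loops and $e$ other $a$-edges. The subgroup that it defines has Euler characteristic
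\[
\chi=c-e-\tfrac12j_2-\tfrac23j_3 .
\]

\begin{lemma}\label{lem:sparse}
The expected number of copies of a fixed pattern is $O(n^{\chi-h/3})$. Consequently, for fixed $s$, generically every pattern with at most $s$ cells that occurs in the graph defines an elementary subgroup and satisfies
\[
h\le3,\qquad h+j_2+2j_3\le5 .
\]
\end{lemma}

\begin{proof}
There are $O(n^{c-h-j_3}k^h\ell_3^{j_3})$ ways to place the cells. The required values of $a$ then occur with probability $O(n^{-e}(\ell_2/n)^{j_2})$. This gives the estimate.

As $\chi\le1$, the patterns with $\chi<0$ or $h\ge4$ generically do not occur. If $\chi\ge0$, then $j_2+2j_3\le2$, and the subgroup is trivial or isomorphic to $\Z_2$, $\Z_3$, $\Z$ or $\Z_2*\Z_2$.
\end{proof}

We also need to explore larger neighborhoods. Start by declaring one or two holes \emph{visited}. A \emph{step} selects a vertex $x$ of a visited cell whose image under $a$ is not yet known, reveals $xa$, and declares the cell of $xa$ visited. The step is \emph{exceptional} if that cell had already been visited (for instance if $xa=x$) or is a $b$-loop.

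\begin{lemma}\label{lem:explore}
Conditionally on the past, each of the first $n^{1/2}$ steps is exceptional with probability $O(n^{-1/2})$, reaches a hole with probability $O(n^{-1/3})$, and reaches the head of a new hole with probability $(1+o(1))k/n$.
\end{lemma}

\begin{proof}
Given the past, $xa=x$ with probability $O(\ell_2/n)$. Otherwise $xa$ is uniform among $n-O(n^{1/2})$ vertices. Only $O(n^{1/2})=o(k)$ of these lie in visited cells or in $b$-loops.
\end{proof}

\section{Silhouettes and the spectral gap}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Let $\lambda<\lambda^*$. Generically, the spectrum of $X_H$ below $\lambda$ consists of at most one eigenvalue, which is simple.
\end{theorem}

We first locate the cells affected by silhouetting. We then cut a test function into three pieces, one of which lives on the silhouette. Distances between cells are measured in $D$.

\begin{lemma}\label{lem:survive}
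Generically, every cell at distance more than 5 from all defective cells survives in the silhouette, with the same $a$-edges.
\end{lemma}

\begin{proof}
A \emph{hanging tree} is a component of $D$ minus one edge which is a tree. If it has $c$ cells, their degrees in $D$ add up to $2c-1$, so that $h+j_2+2j_3=c+1$ for this tree. A hanging tree with at least 5 cells contains one with between 5 and 9 cells, and Lemma~\ref{lem:sparse} excludes this. So all hanging trees have at most 4 cells. Each of them contains a defective cell.

A cell that disappears in the silhouette is defective, or lies in a hanging tree, or is adjacent to one. It is therefore within distance 4 of a defective cell. A cell keeps its $a$-edges if neither it nor its neighbors disappear.
\end{proof}

\begin{remark}
The underlying topological surface of $X_H$ is a thickening of $D$, and it does not change when a leaf is deleted or a vertex is smoothed out. Geometrically, then, silhouetting erases the cone points and replaces the funnels by cusps, keeping the genus and the number of ends. By Lemma~\ref{lem:survive}, it generically leaves the metric unchanged away from the defective cells.
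\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $\lambda<\lambda'<\lambda^*$, and $R\ge1$ such that $\pi^2/(2R^2)<\lambda'-\lambda$. Let $S$ be the surface of the silhouette. By Proposition~\ref{prop:quoted}(c), $\lambda_1(S)\ge\lambda'$ generically.

Let $P\subseteq X_H$ be the union of the half-planes and of the closed cells within distance 5 of a defective cell. By Lemma~\ref{lem:survive}, $X_H\setminus P$ is isometric to an open subset of $S$.

Put $u=\log\hgt$, and let $d$ be the distance to $P\cap\{u\le2R\}$. Let $\theta$ be the continuous function equal to $0$ on $(-\infty,R]$, to $\pi/2$ on $[2R,\infty)$, and affine in between. Set
\[
\psi_0=\sin\theta(u),\qquad \psi_1=\cos\theta(u)\cos\theta(d),\qquad \psi_2=\cos\theta(u)\sin\theta(d).
\]
Then $\sum\psi_i^2=1$ and $\sum|\nabla\psi_i|^2\le\pi^2/(2R^2)$. The IMS localization formula \cite{CFKS} gives, for $f\in H^1(X_H)$,
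\begin{equation}\label{eq:ims}
\int|\nabla f|^2\ \ge\ \sum_{i=0}^2\int|\nabla(\psi_if)|^2-\frac{\pi^2}{2R^2}\int f^2 .
\end{equation}
We bound the three terms separately.

The support of $\psi_0$ lies in $\{\hgt>1\}$. Each component of this set is a horoball or its quotient by a parabolic group. Hence $\int|\nabla(\psi_0f)|^2\ge\frac14\int(\psi_0f)^2$.

A point of the support of $\psi_1$ has $u\le 2R$ and $d\le2R$. By \eqref{eq:ball}, it lies in a half-plane or in a cell within distance $r$ of a defective cell, where $r$ depends only on $R$. Let $U$ be the set of cells within distance $r+1$ of a defective cell.

If a component of $U$ contained six defective cells, then some pattern with $O(r)$ cells would contain six of them, contradicting Lemma~\ref{lem:sparse}. So the components of $U$ have bounded size. By the same lemma, each of them, taken with all the $a$-edges between its vertices, defines an elementary subgroup $K$. The union of its cells and of the attached half-planes embeds isometrically in $K\backslash\HH^2$, and $\psi_1$ vanishes on the boundary of this union. Hence $\int|\nabla(\psi_1f)|^2\ge\frac14\int(\psi_1f)^2$.

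Finally, the support of $\psi_2$ is a compact subset of $X_H\setminus P$, so $\psi_2f$ can be viewed as a function on $S$. If $\int\psi_2f=0$, then $\int|\nabla(\psi_2f)|^2\ge\lambda'\int(\psi_2f)^2$.

By \eqref{eq:ims}, we have $\int|\nabla f|^2\ge\lambda\int f^2$ on a subspace of codimension at most 1. The min-max principle concludes the proof.
\end{proof}

\section{Hausdorff dimension of the limit set}\label{sec:dim}

\begin{theorem}\label{thm:dim}
For a uniform subgroup $H$ of size $n$,
\[
\delta(H)=1-\frac2{\pi^2}\,\frac{\log n-3\gamma+o(1)}{n^{1/3}},
\]
where $o(1)$ denotes a random variable tending to 0 in probability.
\end{theorem}

The proof has three ingredients. To state them, equip the set of unit vectors based on $\partial C$ and pointing into $C$ with the measure $d\nu=\cos\vartheta\,d\vartheta\,dl$. Here $l$ is arc length and $\vartheta$ is the angle with the normal, so the total mass is $2B$. Let $\tau(v)\in(0,\infty]$ be the time for which the geodesic directed by $v$ stays in $C$. The proportion of short chords is
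\[
\varepsilon(t)=\frac{\nu\{\tau\le t\}}{2B}.
\]

\begin{proposition}\label{prop:escape}
For each $\lambda\in(0,\frac14]$ there are $c,K>0$ with the following property. Let $H$ be a non-elementary finitely generated Fuchsian group of infinite covolume, whose spectrum below $\lambda$ consists of at most one simple eigenvalue. Put $\kappa=B/(\pi A)$. If $T\ge K$ and $\kappa T\le c$, then
\[
\Big|\frac{1-\delta(H)}{\kappa}-1\Big|\le K\big(\varepsilon(2T)+\kappa T+e^{-cT}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:perimeter}
For a uniform subgroup of size $n$, we have $B=2k\,(\log(n/k)-\gamma+o(1))$.
\end{proposition}

\begin{proposition}\label{prop:chords}
Let $T=(\log\log n)^2$. Generically, $\varepsilon(2T)\le n^{-1/5}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By \eqref{eq:area}, \eqref{eq:type} and Proposition~\ref{prop:perimeter},
\[
\kappa=\frac{6}{\pi^2}\,\frac{k}{n-2k}\Big(\log\frac nk-\gamma+o(1)\Big)=\frac2{\pi^2}\,\frac{\log n-3\gamma+o(1)}{n^{1/3}} .
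\]
Theorem~\ref{thm:gap} allows us to apply Proposition~\ref{prop:escape} with $\lambda=\lambda^*/2$ and $T=(\log\log n)^2$. By Proposition~\ref{prop:chords}, the relative error is $o(1/\log n)$.
\end{proof}

\subsection{Escape from the convex core: proof of Proposition~\ref{prop:escape}}

The implied constants in this subsection depend only on $\lambda$, and $c$ is taken small enough.

Consider the function equal to 1 on $C$ which decreases with unit slope to 0 on a collar of width 1. Its energy is $B\sinh1$ and its squared norm is at least $A$. So the bottom of the spectrum is $O(\kappa)$, and in particular less than $\lambda$. It is therefore a simple eigenvalue $\delta(1-\delta)$, and $\eta=1-\delta$ satisfies $\eta=O(\kappa)$. We may assume that $\eta\le\frac14$.

Let $p(t)$ be the probability that the geodesic directed by a uniform unit vector of $C$ is in $C$ at time $t$. We compute $p(T)-p(2T)$ in two ways.

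By convexity, a geodesic which leaves $C$ never returns. Parametrize the vectors which leave before time $t$ by their exit vector and exit time, and reverse the flow. Santal\'o's formula \cite{Santalo} gives
\[
1-p(t)=\frac1{2\pi A}\int\min(\tau,t)\,d\nu .
\]
It follows that
\begin{equation}\label{eq:geom}
1-p(t)\le\kappa t,\qquad (1-\varepsilon(2T))\,\kappa T\le p(T)-p(2T)\le\kappa T .
\end{equation}

On the other hand, $p(t)=\langle M_t\mathbf 1_C,\mathbf 1_C\rangle/A$, where $M_t$ averages a function over circles of radius $t$. The operator $M_t$ is a function of the Laplacian. At the point $s(1-s)$ of the spectrum it takes the value
\[
\varphi_s(t)=\varphi_{1-s}(t)=\frac1{2\pi}\int_0^{2\pi}\Big(e^t\cos^2\frac\vartheta2+e^{-t}\sin^2\frac\vartheta2\Big)^{-s}d\vartheta\ \in[-1,1].
\]
Thus $p(t)=\int\varphi_s(t)\,d\mu$, where $\mu$ is the spectral measure of the unit vector $\mathbf 1_C/\sqrt A$.

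By the standard decay of spherical functions, there is $t_0=t_0(\lambda)$ such that $|\varphi_s(t)|\le e^{-ct}$ and $|\varphi_s(t)|\le\frac12$ whenever $s(1-s)\ge\lambda$ and $t\ge t_0$. Hence
\[
\tfrac12\,\mu([\lambda,\infty))\le1-p(t_0)\le\kappa t_0 .
\]
The remaining mass $1-O(\kappa)$ is carried by the bottom eigenvalue, so that
\begin{equation}\label{eq:spec}
p(T)-p(2T)=(1-O(\kappa))\big(\varphi_\eta(T)-\varphi_\eta(2T)\big)+O(\kappa e^{-cT}).
\end{equation}

Write $\varphi_\eta(t)=e^{-\eta t}J(t)$. With $y=\cos^2(\vartheta/2)$, the number $J(t)$ is the mean over $\vartheta$ of $(y+e^{-2t}(1-y))^{-\eta}$. It increases with $t$, and $1\le J(t)\le J(\infty)=1+O(\eta)$. For $t\ge T$,
\[
0\le y^{-\eta}-\big(y+e^{-2t}(1-y)\big)^{-\eta}\le\eta\,y^{-\eta}\log\big(1+e^{-2T}/y\big)\le8\eta\,e^{-T/4}\,y^{-3/8},
\]
and $y^{-3/8}$ is integrable in $\vartheta$. So $J(2T)-J(T)=O(\eta e^{-T/4})$, and
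\[
\varphi_\eta(T)-\varphi_\eta(2T)=\eta T\,\big(1+O(\kappa T+e^{-T/4})\big).
\]
Substituting this in \eqref{eq:spec} and comparing with \eqref{eq:geom} proves the proposition.\qed

\subsection{Length of the boundary: proof of Proposition~\ref{prop:perimeter}}

The ends of $X_H$ correspond to the boundary cycles of the thickened dual graph. These are the cycles of the following permutation of the vertices. It sends $x$ to $xab$, unless $xa$ is the head of a hole. In the latter case it sends $x$ to the tail $xab^{-1}$, and we say that it \emph{jumps}. There is one jump for each hole.

For the $i$-th hole, let $g_i$ be the number of moves made from its tail before the next jump. Then $\sum_i(g_i+1)\le n$.

A cycle without jumps is a cusp. A cycle with jumps is labeled by a product of matrices
\[
(ab)^{g_i}ab^{-1}=\begin{pmatrix}g_i+1&g_i\\1&1\end{pmatrix}.
\]
The $g_i$ on this cycle are not all zero, since otherwise the graph would be a cycle of holes. The product is thus hyperbolic, and it represents a component of $\partial C$, whose length is twice the logarithm of its spectral radius. Considering upper left entries and column sums, we see that this radius lies between $\prod(g_i+1)$ and $\prod(g_i+2)$. Therefore, with $Y_i=(g_i+1)k/n$,
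\begin{equation}\label{eq:B}
\frac B{2k}=\log\frac nk+\frac1k\sum_i\log Y_i+O\Big(\frac1k\sum_i\frac1{g_i+1}\Big).
\end{equation}

Explore the graph by following the cycle from the tail of the $i$-th hole. As long as no step is exceptional, each move enters a new cell and requires exactly one new step. Since $n/k\sim n^{1/3}$, Lemma~\ref{lem:explore} shows that the first $O(n/k)$ steps include an exceptional one with probability $O(n^{-1/6})$. Each of them produces a jump with probability $(1+o(1))k/n$.

So $Y_i$ converges in law to a standard exponential variable $Y$. Exploring from two holes in turn shows that $(Y_i,Y_j)$ converges to a pair of independent copies of $Y$ for $i\ne j$. By Chebyshev's inequality, $\frac1k\sum F(Y_i)\to\EE F(Y)$ in probability for each bounded continuous function $F$.

It remains to control the two tails of the logarithm. Since $\sum Y_i\le k$, the terms with $Y_i>M\ge e$ contribute at most $(\log M)/M$ to $\frac1k\sum\log Y_i$. Next, a jump among the first $t\le n/k$ moves requires that one of the first $t$ steps be exceptional or reach a hole. Hence $\PP(Y_i\le y)=O(y)$, uniformly for $0<y\le1$.

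This shows that the negative part of $\log Y_i$ is uniformly integrable, and that $\EE\frac1{g_i+1}\to0$. In \eqref{eq:B}, the last term therefore tends to 0 in probability, and the middle one tends to $\EE\log Y=-\gamma$.\qed

\subsection{Short chords: proof of Proposition~\ref{prop:chords}}

We work in $\HH^2$, and use the words \emph{cell} and \emph{hole} for the lifts of the corresponding triangles. Let $\Lambda$ be the limit set. Each lift $\beta$ of a component of $\partial C$ spans an open arc $I_\beta$ of the circle at infinity which is disjoint from $\Lambda$. Distinct lifts span disjoint arcs. The endpoints of $\beta$ are fixed by a hyperbolic element, so they are not vertices of the tessellation. A hole \emph{faces} $\beta$ if the arc behind its open side lies in $I_\beta$. It faces exactly one lift.

We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] If a side of a cell is not open, then the closed arc behind it meets $\Lambda$.
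\end{itemize}
Indeed, each cell has at least two sides which are not open. After crossing the given side, we can therefore keep entering new cells forever. Their centers belong to finitely many $H$-orbits, and they accumulate on that arc.

\begin{lemma}\label{lem:near}
Each point $z\in\beta$ is within distance $3\log\hgt(z)+O(1)$ of the center of a hole facing $\beta$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a cell containing $z$. The arc $I_\beta$ contains one or two of its vertices. If it contains two, then by $(*)$ the side joining them is open. So $\Delta$ is a hole facing $\beta$, and we are done.

Otherwise, move the vertex lying in $I_\beta$ to $\infty$ by an element of $\PSL$. As $\infty\notin\Lambda$, the maximal row of consecutive cells with vertex $\infty$ which contains $\Delta$ is finite. We may assume that it consists of the triangles $(j,j+1,\infty)$ with $0\le j<m$. Its two outer vertical sides are open, so both extreme cells are holes facing $\beta$.

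The geodesic $\beta$ is a semicircle with endpoints $\xi_1<\xi_2$, and $\Lambda\subseteq[\xi_1,\xi_2]$. Applying $(*)$ to the lower sides of the extreme cells gives $\xi_1\le1$ and $\xi_2\ge m-1$. If $z=x+iy$, then $y^2=(x-\xi_1)(\xi_2-x)$, whence
\[
\min(x,m-x)\le y+1\le\hgt(z)+1 .
\]
So the center of $\Delta$ is within $2\log\hgt(z)+O(1)$ of the center of an extreme cell. It is also within $\log\hgt(z)+O(1)$ of $z$.
\end{proof}

\begin{lemma}\label{lem:low}
Generically, the following holds for all $t$. If $z\in\beta$ is within distance $t$ of another lift $\beta'$, then $\hgt(z)\le3e^t$.
\end{lemma}

\begin{proof}
Suppose not, and normalize so that $\operatorname{Im}z=\hgt(z)>3e^t$. Then $\beta$ and $\beta'$ are semicircles of radius greater than 3. One of the disjoint arcs $I_\beta$, $I_{\beta'}$ does not contain $\infty$. It is then a real interval of length greater than 6, and it contains four consecutive intervals $[j,j+1]$.

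The corresponding semicircle crosses the four triangles $(j,j+1,\infty)$, so they are cells. By $(*)$ they are holes, whose open side is the lower one. If an element of $H$ identified two of them, it would be a horizontal translation, and the whole Stallings graph would be a cycle of holes. So they project to four distinct holes which form a pattern. This contradicts Lemma~\ref{lem:sparse}.
\end{proof}

We can now prove the proposition. Let $t=2T$. A chord of length at most $t$ joins points $z$ and $z'$ on distinct lifts. By Lemmas~\ref{lem:low} and~\ref{lem:near}, for large $n$ these points are within distance $4t$ of the centers of two holes. These holes face distinct lifts, so they are distinct, and their centers are at most $9t$ apart.

Call a hole of $\Gamma(H)$ \emph{crowded} if the center of one of its lifts is within distance $9t$ of the center of another hole in $\HH^2$. The part of a geodesic within distance $4t$ of a given point has length at most $8t$. Hence
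\[
\nu\{\tau\le t\}\le16\,t\cdot\#\{\text{crowded holes}\}.
\]

By \eqref{eq:ball}, the ball of radius $9t$ about the center of a hole meets $O(e^{18t})=n^{o(1)}$ triangles, and they form a subtree of the dual tree of the tessellation. Explore those which lie on the same side of the open side as the hole. If no step is exceptional or reaches a hole, then the hole is not crowded.

By Lemma~\ref{lem:explore}, a given hole is therefore crowded with probability at most $n^{-1/3+o(1)}$. By Markov's inequality, there are generically at most $kn^{-1/4}$ crowded holes. Since $B\ge k$ generically, by Proposition~\ref{prop:perimeter}, we obtain $\varepsilon(t)\le8tn^{-1/4}\le n^{-1/5}$.\qed

\section{Congruence closure and integer entries}\label{sec:cong}

Let $\widetilde H$ denote the preimage of $H$ in $\SL(\Z)$.

\begin{theorem}\label{thm:cong}
Generically, $\widetilde H$ maps onto $\SL(\Z/q\Z)$ for all $q\ge1$ simultaneously.
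\end{theorem}

\begin{corollary}\label{cor:entries}
Generically, $H$ has infinite index and, for all primitive $v,w\in\Z^2$, the set $\{\langle vg,w\rangle: g\in\widetilde H\}$ has density 1 in $\Z$.
\end{corollary}

\begin{proof}
Zhang \cite{Zhang} proves that there is an absolute constant $\delta_0<1$ with the following property. If a finitely generated subgroup of infinite index in $\SL(\Z)$ contains a parabolic element and has $\delta>\delta_0$, then the set in the statement contains all \emph{admissible} integers outside a set of density 0. An integer is admissible if it belongs to that set modulo every $q$.

The hypotheses hold generically, by Theorem~\ref{thm:dim} and Proposition~\ref{prop:quoted}(d). By Theorem~\ref{thm:cong}, every integer is admissible.
\end{proof}

For the theorem, small moduli are handled by a count, and large primes by exhibiting suitable elements of $H$.

\begin{lemma}\label{lem:over}
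Generically, $H$ lies in no proper subgroup of index at most $\sqrt n$.
\end{lemma}

\begin{proof}
Fix the cells, subject to \eqref{eq:type}, and let $a$ be uniform among all involutions. An overgroup of index $m\in[2,\sqrt n]$ provides a transitive $\PSL$-set $\Omega$ with $m$ points, and a coloring $f\colon[n]\to\Omega$ which commutes with $a$, and with $b$ wherever $b$ is defined. There are $e^{O(\sqrt n\log n)}$ choices for $\Omega$ and for the sizes $n_\omega$ of the color classes. Fix them, and put
\[
p_\omega=n_\omega/n,\qquad E=-\sum_\omega p_\omega\log p_\omega .
\]

We have $n_{\omega a}=n_\omega$ and $n_{\omega b}\ge n_\omega-k$. A color with $p_\omega>\frac23$ would thus be fixed by $a$ and $b$, which is impossible. So $E\ge\log\frac32$.

We first count the colorings which commute with $b$. Number the vertices of each $b$-triangle from 1 to 3, and let $V_i$ be the set of vertices numbered $i$. Since $\prod_xp_{f(x)}=e^{-nE}$, we have $\prod_{x\in V_i}p_{f(x)}\ge e^{-nE/3}$ for some $i$. At most $e^{nE/3}$ maps $V_i\to\Omega$ satisfy this inequality, because these products add up to 1 over all maps. Such a map determines $f$ on all $b$-triangles, and there are $O(n^{2/3})$ other vertices. Hence there are at most $e^{nE/3+O(n^{2/3}\log n)}$ colorings.

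The number of involutions of $j\ge1$ points lies between $\sqrt{(j-1)!}$ and $\sqrt{j!}\,e^{3\sqrt j}$. So at most $e^{3\sqrt{mn}}\prod_\omega\sqrt{n_\omega!}$ involutions commute with a given coloring. Since $n!/\prod n_\omega!\ge e^{nE}(n+1)^{-m}$, their proportion is at most $e^{-nE/2+O(n^{3/4})}$.

Altogether, an overgroup exists with probability at most $(3/2)^{-n/6}e^{O(n^{3/4})}$.
\end{proof}

\begin{lemma}\label{lem:dihedral}
For each $\epsilon>0$ there is $M$ such that, for large $n$ and with probability at least $1-\epsilon$, a conjugate of $H$ contains two involutions whose product has trace $t$ with $2<|t|\le M$.
\end{lemma}

\begin{proof}
Fix $J$. Let $N$ be the number of pairs $(x,j)$ with $1\le j\le J$ such that the vertices $x(ba)^i$, $0\le i\le j$, lie in distinct $b$-triangles, and such that $x$ and $x(ba)^jb$ carry $a$-loops. The count in Lemma~\ref{lem:sparse} gives $\EE N=(1+o(1))J\ell_2^2/n=J+o(1)$.

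In $\EE N^2$, couples of disjoint chains of triangles contribute $J^2+o(1)$. Couples describing the same chain contribute at most $2\,\EE N$. Any other couple forms a pattern with $\chi<0$, so these contribute $o(1)$. By Chebyshev's inequality, $\PP(N=0)\le2/J+o(1)$.

If $(x,j)$ is such a pair and $g=(ba)^jb$, then $a$ and $gag^{-1}$ both label loops at $x$. They are half-turns about distinct points, so their product is hyperbolic. Its trace is bounded in terms of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
It is enough to prove surjectivity modulo 8, modulo 9 and modulo each prime $p\ge5$. Indeed, this implies density in $\SL$ over the $p$-adic integers for every $p$ \cite[Chapter IV]{Serre}. No two of these groups have a common simple quotient, so Goursat's lemma gives density in their product.

If $\widetilde H$ does not map onto $\SL(\Z/q\Z)$, then $H$ lies in a proper subgroup of index at most $q^3$. So Lemma~\ref{lem:over} settles all $q\le n^{1/6}$.

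Let $p>n^{1/6}$ be prime. By Proposition~\ref{prop:quoted}(d) with $\alpha=\frac17$, the image of $\widetilde H$ modulo $p$ contains an element of order $p$. By Dickson's classification, it is either $\SL(\Z/p\Z)$ or conjugate to a group of upper triangular matrices. The involutions of $H$ lift to matrices of trace 0. A product of two upper triangular matrices of trace 0 and determinant 1 has trace $\pm2$. So in the second case $p$ divides $t^2-4$, where $t$ is given by Lemma~\ref{lem:dihedral}. This is impossible once $n^{1/6}>M+2$. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
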